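\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Opportunistic Markov Decision Systems: Convergence Time Logarithmic in the Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats online control of a Markov decision system with $n$ basic states, $k$ time average constraints, and i.i.d.\ side information that is seen before each action and has an unknown distribution. Neely (2024) proved convergence for a virtual version of this system, with bounds that grow polynomially in $n$. We give an algorithm whose guarantee holds on the sample path of the actual system and whose convergence time grows only like $\log n$. With probability $1-\delta$, the time averages are $\epsilon$-optimal and $\epsilon$-feasible at every time after
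\[
O\Big(\big[(k+1)^3\log\tfrac{2(k+1)H}{\epsilon\delta}+\log n\big]\big[H/\epsilon^2+(H/\epsilon)^{3/2}\big]\Big)
\]
slots, where $H$ bounds the bias span of the unconstrained Lagrangian problems. No Slater condition, irreducibility, or optimal stationary policy is needed. A converse shows that order $H\log(n)/\epsilon^2$ slots are necessary. Thus, for fixed $k$ and $\epsilon\le 1/H$, the bound is optimal up to its first logarithm. A second converse shows that polynomial dependence on $k$ is necessary even when the distribution is known. The algorithm uses $k+1$ virtual queues and a Lyapunov function fitted to a level set of the dual function.
\end{abstract}

\section{Introduction}

Consider a system controlled over slots $t\in\{0,1,2,\ldots\}$. On slot $t$ the controller sees a basic state $S(t)\in\{1,\ldots,n\}$ and side information $W(t)$, and then picks an action. These three objects fix a cost vector $C(t)=(C_0(t),\ldots,C_k(t))$ and the law of $S(t+1)$ through known functions. The $W(t)$ are i.i.d., take values in an arbitrary space, and have an unknown distribution. With overbars denoting limiting time averages, the problem is
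\begin{align}
\mbox{Minimize:}&\quad \overline{C}_0 \label{eq:p1}\\
\mbox{Subject to:}&\quad \overline{C}_l\le 0\quad\forall l\in\{1,\ldots,k\}.\label{eq:p2}
\end{align}

Neely \cite{neely24} calls this an opportunistic Markov decision problem. His algorithm has convergence time $O(1/\epsilon^2)$ however large the space of $W(t)$ is. Two difficulties remain. First, the guarantee concerns a virtual system in which the state distribution is a decision variable. Similar behavior of the actual system is conjectured under an irreducibility condition, and his simulations show that the actual system can otherwise be trapped. Second, the bounds grow polynomially with $n$, and $n$ is typically exponential in the number of system components.

This paper addresses both difficulties. On the actual sample path, the basic states contribute only $\log n$ to the convergence time.

\subsection{Fleet example}

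The robot of \cite{neely24} has 40 basic states. Take $m$ such robots that compete for the same objects and share one average power budget, with all costs scaled to $[-1,1]$. Then $k=1$ and $n=40^m$. Suppose the fleet is returned to a fixed home configuration with probability $\beta$ on each slot, the kind of reset proposed in \cite{neely24}. A bound polynomial in $n$ is exponential in $m$. The time needed to reach a specified configuration can also be very large. For $\epsilon\le\beta$, the convergence time proved here is of order $m/(\beta\epsilon^2)$, up to a logarithm of $1/(\beta\epsilon\delta)$.

\subsection{Prior work}

Virtual queues and max-weight decisions are developed in \cite{sno} and applied to Markov decision systems in \cite{neely11,neely24}. Asymptotic sample path results for vector costs appear in \cite{ross,shimkin}.

Finite time results mostly concern tabular systems in which only the visited transitions are observed. Cheung \cite{cheung} treats communicating systems and obtains regret of order $T^{1/2}$ for smooth objectives and $T^{2/3}$ for nonsmooth ones. For one constraint and weak communication, Chen, Jain and Luo \cite{chen} obtain $T^{2/3}$ efficiently and $T^{1/2}$ inefficiently; see also \cite{yu1}. Yu, Bae and Lee \cite{yu2} recently obtained $T^{1/2}$ efficiently. They assume a Slater condition and an optimal stationary policy with state independent gains, which need not exist. These bounds are polynomial in the number of states, as they must be with such feedback \cite{jaksch}. Our feedback is richer, since one value of $W(t)$ can be tried in every state.

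The closest work with our feedback is by Pla, Richard, Abeille and Perchet \cite{pla}. For unconstrained discounted problems, they learn a policy from $\tilde O((1-\gamma)^{-3}\epsilon^{-2})$ samples when $\epsilon\le1$, with no polynomial dependence on $n$. Applied to average cost through $1-\gamma=\epsilon/H$, this gives order $(H/\epsilon)^3$. For unconstrained tabular problems with a simulator, order $H/\epsilon^2$ samples per state-action pair is optimal up to logarithms \cite{zc24}; see \cite{zc26a,zc26b} for recent refinements, including a lower bound with the logarithm of the number of pairs. In our model the same samples drive all states, and a decision rule is an arbitrary function of $W(t)$.

Several of our tools are borrowed. Monotone variance reduced value iteration is from \cite{sidford}. Limiting the step size and estimating increments recursively is from \cite{jin}. Lemma \ref{lem:compare} is a pointwise relative of the total variance argument of \cite{azar}. Adding a fixed offset to the queue weights appears in \cite{huang}, and hyperbolic cosine potentials are classical in vector balancing \cite{spencer}.

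\subsection{Contributions}

Let $R(T)$ be the larger of the cumulative excess cost and the worst cumulative constraint violation over the first $T$ slots. Theorem \ref{thm:main} shows that, with probability $1-\delta$ and for all $T$ at once,
\[
R(T)=O\big(\sqrt{H\iota T}+H\iota^{2/3}T^{1/3}\big),\qquad \iota=(k+1)^3\log\tfrac{2(k+1)T}{\delta}+\log n .
\]
The benchmark is the best cost over all feasible policies. The proof has two parts.
\begin{itemize}
\item Theorem \ref{thm:control} achieves the $\sqrt T$ rate for vector costs with no dependence on $n$ at all. It rests on the fact that costs can fluctuate strongly only in directions in which the controller can steer strongly (Lemma \ref{lem:var}).
\item Theorem \ref{thm:learn} learns all the Lagrangian problems from $\tilde O(H/\epsilon^2+(H/\epsilon)^{3/2})$ samples, for fixed $k$.
\end{itemize}
Theorem \ref{thm:converse} gives lower bounds of order $\sqrt{HT\log n}$ and $k^{1/4}\sqrt{HT}$.

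The result has the following limits. An upper bound $H$ must be known. Computation is polynomial in $n$; only the convergence time is logarithmic. The best exponent of $k$ in the convergence time is left between $1/2$ and $3$. Our algorithm differs from that of \cite{neely24}, and we do not decide the conjecture about that particular algorithm.

\subsection{Terminology}

Vector inequalities are entrywise, and $\norm{\cdot}$ is the Euclidean norm. The span of $V\in\R^n$ is $\spn(V)=\max_iV_i-\min_iV_i$. Logarithms are natural. The notation $O(\cdot)$ hides only absolute constants, while $\tilde O(\cdot)$ also hides logarithms.

\section{System model}

\subsection{Dynamics}

Put $d=k+1$ and number the coordinates of $\R^d$ from $0$ to $k$. In state $i$ with side information $w$, an action $a\in\mathcal A_i$ gives the cost vector $c_i(w,a)\in[-1,1]^d$, and the next state is drawn from the probability vector $p_i(w,a)$. The initial state is arbitrary. The sigma algebra $\F_t$ contains $S(t)$ and everything that happened before slot $t$, and is independent of $W(t)$. A policy may use $\F_t$, $W(t)$ and independent randomization. We write $W$ for a generic copy of $W(t)$.

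\subsection{Max-weight residuals}

For a multiplier $\theta\in\R^d_+$ and a vector $V\in\R^n$, define
\begin{equation}\label{eq:b}
b^\theta_V(i,w)=\min_{a\in\mathcal A_i}\big\{\theta^\top c_i(w,a)+p_i(w,a)^\top V\big\}-V_i,\qquad \bar b^\theta_V(i)=\E\, b^\theta_V(i,W).
\end{equation}
We assume that minimizers exist and can be selected measurably, as is true for finite action sets. The \emph{max-weight policy} $(\theta,V)$ plays such a minimizer at $(S(t),W(t))$. Comparing the minimized terms action by action gives, for either sign $\sigma\in\{-1,+1\}$,
\begin{equation}\label{eq:mono}
\sigma\,(b^\theta_V-b^\theta_U)(i,w)\le\max_j\sigma(V_j-U_j)-\sigma(V_i-U_i)\le\spn(V-U).
\end{equation}

\subsection{Span assumption}

Let $\Theta=\{\theta\in\R^d_+:\norm{\theta}_1=1\}$.

\begin{assumption}\label{as:span}
A number $H\ge1$ is known such that, for each $\theta\in\Theta$, there are $\rho(\theta)\in\R$ and $h^\theta\in\R^n$ with $\spn(h^\theta)\le H$ and $\bar b^\theta_{h^\theta}(i)=\rho(\theta)$ for all $i$.
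\end{assumption}

This is the average cost optimality equation for the unconstrained cost $\theta^\top C(t)$. We extend $\rho$ to $\R^d_+$ by positive homogeneity and call it the \emph{dual function}. The assumption places no condition on mixing times.

\begin{lem}\label{lem:when}
Assumption \ref{as:span} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Every transition goes to state 1 with probability at least $\beta>0$. Then $H=2/\beta$ is valid.
\item[(b)] There are a set of states $\mathcal S'$ and a number $D\ge1$ such that, from any state, every policy hits $\mathcal S'$ in expected time at most $D$, and each state of $\mathcal S'$ can be reached by some policy in expected time at most $D$. Then $H=4D$ is valid.
\end{enumerate}
\end{lem}

Case (b) includes systems of diameter $D$ and all finite weakly communicating systems.

\begin{IEEEproof}
Let $v$ be the optimal value for the cost $\theta^\top C(t)$ with discount $\gamma<1$. Then $|v_i|\le1/(1-\gamma)$ and $\bar b^\theta_{\gamma v}=(1-\gamma)v$. In case (a), $\spn(v)\le2+(1-\beta)\spn(v)$. In case (b), for a hitting time $\tau$, the discounted cost before $\tau$ and the quantity $(1-\gamma^\tau)v_{S(\tau)}$ both have magnitude at most $\tau$. Hence every $v_i$ is within $2D$ of $\min_{j\in\mathcal S'}v_j$. In both cases $\spn(v)\le H$. Let $\gamma\to1$ along a subsequence on which $\gamma(v-v_1\mathbf 1)$ and $(1-\gamma)v_1$ converge.
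\end{IEEEproof}

\section{Optimality}

\subsection{Optimal cost}

Let $\overline\Gamma_i$ be the closure of the set of expectations of $(c_i(W,A),p_i(W,A))$, where $A$ ranges over randomized functions of $W$. As in \cite{neely24}, let $c_0^*$ be the minimum of $\sum_i\pi_i\bar c_{i,0}$ over probability vectors $\pi$ and points $(\bar c_i,\bar p_i)\in\overline\Gamma_i$ satisfying
\begin{equation}\label{eq:det}
\sum_i\pi_i\bar p_i=\pi,\qquad\sum_i\pi_i\bar c_{i,l}\le0\quad\forall l\in\{1,\ldots,k\}.
\end{equation}
We assume that \eqref{eq:det} is feasible. By \cite[Theorem 1]{neely24}, this is so whenever \eqref{eq:p2} can be met almost surely, and no policy that does so has time average cost below $c_0^*$. Define the \emph{regret} of a sample path by
\[
R(T)=\max\Big\{0,\ \sum_{t<T}(C_0(t)-c_0^*),\ \max_{1\le l\le k}\sum_{t<T}C_l(t)\Big\}.
\]
Regret over any interval of slots is defined likewise. It is subadditive over consecutive intervals.

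\begin{lem}\label{lem:basic}
Let $\theta\in\Theta$, let $I=\{s,\ldots,s+\tau-1\}$, and put $\Sigma=\E[\sum_{t\in I}\theta^\top C(t)\mid\F_s]$.
\begin{enumerate}
\item[(a)] Every policy has $\Sigma\ge\tau\rho(\theta)-H$.
\item[(b)] If $\bar b^\theta_V(i)\le r$ for all $i$, the max-weight policy $(\theta,V)$ has $\Sigma\le\tau r+\spn(V)$.
\item[(c)] $\rho(\theta)\le\theta_0c_0^*$. Also $|\rho|\le1$ on $\Theta$, and $\rho$ is $1$-Lipschitz on $\Theta$ for $\norm{\cdot}_1$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Write $h=h^\theta$. Any action gives $\E[\theta^\top C(t)+h_{S(t+1)}-h_{S(t)}\mid\F_t]\ge\rho(\theta)$, and summing proves (a). The same sum with $V$ in place of $h$ proves (b). Every point of $\overline\Gamma_i$ satisfies $\theta^\top\bar c_i+\bar p_i^\top h-h_i\ge\rho(\theta)$. Averaging over an optimal solution of \eqref{eq:det} gives $\rho(\theta)\le\theta_0c_0^*$. The other claims follow from (a) and (b) as $\tau\to\infty$.
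\end{IEEEproof}

\subsection{Converse}

The next result is proved in Appendix B.

\begin{thm}\label{thm:converse}
(Converse) There is an absolute constant $c>0$ such that the following hold for every integer $H\ge2$.
\begin{enumerate}
\item[(a)] Let $k=0$, $n\ge258$ and $T\ge100H\log n$. There is a family of $n$-state systems that differ only in the law of $W$ and satisfy Assumption \ref{as:span} with constant $2H$, such that every policy has $\E R(T)\ge c\sqrt{HT\log n}$ on some member.
\item[(b)] Let $m\ge4$ be a power of $4$, let $k=2(m-1)$, and let $T\ge2^{14}Hm^{3/2}$. There is a system with no side information and at most $2H^2m^{3/2}$ states, satisfying Assumption \ref{as:span} with constant $12H$, on which every policy has $\E R(T)\ge c\,k^{1/4}\sqrt{HT}$.
\end{enumerate}
\end{thm}

\section{Algorithm development}

\subsection{Accurate models}

Fix $\epsilon\in(0,1/16]$. A \emph{frame} is a block of $L=\lceil H/\epsilon\rceil$ slots. An \emph{$\epsilon$-accurate model} consists of two things:
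\begin{enumerate}
\item[(M1)] A continuous, concave, positively homogeneous function $\hat\rho$ on $\R^d_+$ with $|\hat\rho(\theta)-\rho(\theta)|\le\epsilon\norm{\theta}_1$.
\item[(M2)] For each nonzero $\lambda\in\R^d_+$, a policy under which the expected frame average of $\lambda^\top C(t)$ is at most $\rho(\lambda)+5\epsilon\norm{\lambda}_1$, from every initial state.
\end{enumerate}
The next result is proved in Appendix A.

\begin{thm}\label{thm:learn}
(Learning) If $\epsilon\le1/16$ is a power of $1/2$, a model that is $\epsilon$-accurate with probability at least $1-\delta$ can be built from
\[
O\Big(\big[d\log(d/\epsilon)+\log(nH/\delta)\big]\big[H/\epsilon^2+(H/\epsilon)^{3/2}\big]\Big)
\]
independent samples of $W$.
\end{thm}

For now, suppose an $\epsilon$-accurate model is given.

\subsection{A level set of the dual function}

Let $\hat c$ be the least number $c\ge-1$ such that $\hat\rho(\theta)\le\theta_0c+\epsilon\norm{\theta}_1$ for all $\theta\ge0$. Lemma \ref{lem:basic}(c) gives $\hat c\le c_0^*$. Define
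\[
z=(\hat c,0,\ldots,0)+13\epsilon\mathbf 1,\qquad f(\theta)=\theta^\top z-\hat\rho(\theta),\qquad\K=\{\theta\in\R^d_+:f(\theta)\le1\}.
\]
The function $f$ is convex and positively homogeneous, and
\begin{equation}\label{eq:f}
12\epsilon\norm{\theta}_1\le f(\theta)\le3\norm{\theta}_1.
\end{equation}
Thus $\K$ is a convex body containing $0$.

Put $x(t)=(C(t)-z)/L$. Its entries have magnitude at most $3/L$. Let $X$ be the sum of $x(t)$ over a frame. Consider any policy and any interval $I$ of at most $L$ slots that begins at slot $s$. Lemma \ref{lem:basic}(a), (M1) and \eqref{eq:f} give
\begin{equation}\label{eq:low}
\theta^\top\E\Big[\sum_{t\in I}x(t)\,\Big|\,\F_s\Big]\ge-f(\theta)-2\epsilon\norm{\theta}_1\ge-2\qquad\forall\theta\in\K.
\end{equation}
In the other direction, the policy that (M2) assigns to $\lambda$ gives, conditionally on the past,
\begin{equation}\label{eq:up}
\lambda^\top\E X\le-f(\lambda)+6\epsilon\norm{\lambda}_1\le-f(\lambda)/2.
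\end{equation}

Choose a point $\bar\theta$ and an ellipsoid $\mathcal E$ centered at the origin such that
\begin{equation}\label{eq:john}
\bar\theta+\mathcal E\subseteq\K\subseteq\bar\theta+G\mathcal E,\qquad G=2d^{3/2}.
\end{equation}
They exist by John's theorem. Given a separation oracle, the ellipsoid method finds such a pair, with factor $(d+1)\sqrt d\le G$, in polynomial time \cite[Theorem 4.6.1]{gls}.

Let $u_1,\ldots,u_d$ be orthonormal axes of $\mathcal E$, with semi-axis lengths $\omega_1,\ldots,\omega_d$. Then
\begin{equation}\label{eq:omega}
\omega_r\norm{u_r}_1\le\frac1{12\epsilon}\le\frac L{12},\qquad\omega_r\ge\frac1{12d^2}.
\end{equation}
The first bound follows from \eqref{eq:f} and $\bar\theta\pm\omega_ru_r\in\K$. For the second, \eqref{eq:f} shows that the width of $\K$ along $u_r$ is at least $\norm{u_r}_\infty/3\ge1/(3\sqrt d)$, while \eqref{eq:john} shows that it is at most $2G\omega_r$.

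\begin{lem}\label{lem:var}
Under any policy, with expectations conditioned on the past at the start of a frame, put $\mu=\bar\theta^\top\E X+4$. Then $2\le\mu\le1/\epsilon$ and
\[
\omega_r\,\E(u_r^\top X)^2\le9\sqrt d\,\mu\qquad\forall r.
\]
\end{lem}

\begin{IEEEproof}
Inequality \eqref{eq:low} gives $\mu\ge2$, and \eqref{eq:f} gives $\mu\le4+3/(12\epsilon)\le1/\epsilon$. Number the slots of the frame from $0$ to $L-1$. Define
\[
m_t=\E\Big[\sum_{s=t}^{L-1}x(s)\,\Big|\,\F_t\Big],\qquad m_L=0.
\]
Applying \eqref{eq:low} to both points $\bar\theta\pm\omega_ru_r$ yields $\omega_r|u_r^\top m_t|\le\bar\theta^\top m_t+2$. Applying it to $\bar\theta$ and the first $t$ slots yields $\E\,\bar\theta^\top m_t\le\bar\theta^\top\E X+2$. Therefore $\omega_r\E|u_r^\top m_t|\le\mu$.

Put $a=3\norm{u_r}_1\le3\sqrt d$, so that $|u_r^\top x(t)|\le a/L$. Since $x(t)$ is $\F_{t+1}$-measurable,
\[
\E(u_r^\top X)^2=\sum_t\E(u_r^\top x(t))^2+2\sum_t\E\big[(u_r^\top x(t))(u_r^\top m_{t+1})\big]\le\frac{a^2}L+\frac{2a\mu}{\omega_r}.
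\]
By \eqref{eq:omega}, $\omega_ra^2/L\le a/4\le a\mu$, which proves the result.
\end{IEEEproof}

\subsection{Virtual queues}

Put $\Lambda=18G$ and $B=18\Lambda d=648d^{5/2}$. Define the Lyapunov function
\[
\Phi(Q)=\sum_{r=1}^d\omega_r\cosh(u_r^\top Q/B),\qquad Q\in\R^d.
\]
It is strictly convex and coercive. Start from $Q_0=0$. If $X_j$ is the value of $X$ on frame $j$, update the queue vector by
\begin{equation}\label{eq:queue}
Q_{j+1}=\arg\min\{\Phi(Q):Q\ge Q_j+X_j\}.
\end{equation}
For a quadratic Lyapunov function $\norm{Q}^2$, this would be the usual update $\max[Q_j+X_j,0]$. Raising a coordinate preserves feasibility in \eqref{eq:queue}, so $\nabla\Phi(Q_j)\ge0$ for all $j$. Also
\begin{equation}\label{eq:dom}
X_0+\cdots+X_{j-1}\le Q_j.
\end{equation}

On frame $j$, compute $s_r=\sinh(u_r^\top Q_j/B)$ for each $r$ and set
\begin{equation}\label{eq:lambda}
v=\frac1{\norm s}\sum_r\omega_rs_ru_r,\qquad\lambda_j=\bar\theta+\Lambda v,
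\end{equation}
with $v=0$ if $s=0$. Since $\nabla\Phi(Q_j)=\norm s\,v/B$, we have $v\ge0$. Thus $\lambda_j$ is a valid multiplier. During frame $j$, use the policy that (M2) assigns to $\lambda_j$.

\subsection{Lyapunov drift}

\begin{lem}\label{lem:drift}
Conditionally on the past at the start of frame $j$, we have $\E\,\Phi(Q_{j+1})\le\Phi(Q_j)+1/\epsilon$.
\end{lem}

\begin{IEEEproof}
Let $\mu$ be as in Lemma \ref{lem:var}. We first show
\begin{equation}\label{eq:first}
\nabla\Phi(Q_j)^\top\E X_j\le-\frac{\norm s\,\mu}{\Lambda B}.
\end{equation}
This is trivial if $s=0$, so suppose $s\ne0$. Let $\norm\cdot_{\mathcal E}$ be the norm with unit ball $\mathcal E$. Since $0\in\K$, \eqref{eq:john} gives $\norm{\bar\theta}_{\mathcal E}\le G$, and so $\norm\theta_{\mathcal E}\le2G$ on $\K$. On the other hand $\norm v_{\mathcal E}=1$, so $\norm{\lambda_j}_{\mathcal E}\ge17G$. Hence $\lambda_j/8\notin\K$, which means $f(\lambda_j)>8$. Now \eqref{eq:up} gives $\lambda_j^\top\E X_j\le-4$. This says $\Lambda v^\top\E X_j\le-\mu$, proving \eqref{eq:first}.

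For $|y|\le1$ we have $\cosh(a+y)\le\cosh a+y\sinh a+y^2\cosh a$. Here $|u_r^\top X_j|\le3\sqrt d\le B$ and $\sum_r\cosh(u_r^\top Q_j/B)\le d+\sqrt d\norm s$. Using $\Phi(Q_{j+1})\le\Phi(Q_j+X_j)$, \eqref{eq:first} and Lemma \ref{lem:var},
\[
\E\,\Phi(Q_{j+1})-\Phi(Q_j)\le-\frac{\norm s\,\mu}{\Lambda B}+\frac{9\sqrt d\,\mu}{B^2}\big(d+\sqrt d\norm s\big).
\]
Since $9d/B=1/(2\Lambda)$, the terms containing $\norm s$ have a nonpositive sum. What remains is $9d^{3/2}\mu/B^2\le\mu\le1/\epsilon$.
\end{IEEEproof}

\begin{thm}\label{thm:control}
(Control) Run \eqref{eq:queue}--\eqref{eq:lambda} for $N$ slots, from any state, with an $\epsilon$-accurate model fixed at the start. With probability at least $1-\delta$, for every $\tau\le N$ the regret over the first $\tau$ slots is at most
\[
13\epsilon\tau+O\Big(\frac{d^3H}{\epsilon}\log\frac{2dN}{\epsilon\delta}\Big).
\]
\end{thm}

\begin{IEEEproof}
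By Lemma \ref{lem:drift}, $\Phi(Q_j)+(N-j)/\epsilon$ is a nonnegative supermartingale over the at most $N$ frames. By \eqref{eq:omega}, it starts at a value no larger than $(d+N)/\epsilon$. The maximal inequality shows that, with probability at least $1-\delta$, every $j$ has $\Phi(Q_j)\le(d+N)/(\epsilon\delta)$. Then \eqref{eq:omega} gives
\[
\norm{Q_j}_\infty\le\sqrt d\max_r|u_r^\top Q_j|\le648d^3\log\frac{24d^2(d+N)}{\epsilon\delta}.
\]
By \eqref{eq:dom}, the sum of $C(t)$ over the first $j$ frames is at most $jLz+LQ_j$. Recall that $\hat c\le c_0^*$ and $L\le2H/\epsilon$. An unfinished frame adds at most $2L$ to the regret.
\end{IEEEproof}

\subsection{Online algorithm}

Fix $\delta\in(0,1)$ and a sufficiently large absolute constant $K$. Define
\[
\iota(N)=d^3\log(2dN/\delta)+\log n.
\]
Act arbitrarily on slot $0$. For each $N\in\{1,2,4,\ldots\}$, do the following over the epoch $\{N,\ldots,2N-1\}$:
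\begin{itemize}
\item Accuracy: Let $\epsilon\le1/16$ be the smallest power of $1/2$ with
\begin{equation}\label{eq:eps}
N\ge K\,\iota(N)\big[H/\epsilon^2+(H/\epsilon)^{3/2}\big].
\end{equation}
If there is none, act arbitrarily during this epoch.
\item Learning: Build the model of Theorem \ref{thm:learn} from $W(0),\ldots,W(N-1)$, with failure probability $\delta/(4N)$.
\item Control: Compute $\hat c$, $\bar\theta$ and $\mathcal E$. Set the queue vector to $0$ and run \eqref{eq:queue}--\eqref{eq:lambda} until the epoch ends. If an inaccurate model leaves a step undefined, act arbitrarily.
\end{itemize}

\subsection{Discussion}

Changing the policy can cost $H$, so frames of length $L$ lose $HT/L$ in total. A policy that is optimal for one multiplier may mix arbitrarily slowly, so its frame totals can fluctuate by order $L$ in other directions. Left alone, these fluctuations add up to $\sqrt{TL}$. Balancing the two terms gives only $T^{2/3}$.

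Lemma \ref{lem:var} shows that large fluctuations along $u_r$ are tied to a small $\omega_r$. In that case a small change of the multiplier along $u_r$ leaves $\K$ and forces a strong correction. The weights in $\Phi$ balance these two effects, and the accumulated fluctuation is of order $L$, up to factors of $d$ and a logarithm.

The number of states does not enter Theorem \ref{thm:control}. When the law of $W$ is known, one can take $\hat\rho=\rho$ and the policies $(\theta,h^\theta)$. Then $\log n$ and the second term of \eqref{eq:main} below are not needed.

Apart from convex programs in dimension $d$, the algorithm uses a number of minimizations of the form \eqref{eq:b} that is polynomial in $n$, $d$ and $T$. The grid in Appendix A is never enumerated, because a policy is computed only when a frame calls for it.

\subsection{Performance}

\begin{thm}\label{thm:main}
(Performance) Suppose Assumption \ref{as:span} holds and \eqref{eq:det} is feasible. From any initial state, with probability at least $1-\delta$, the actual system under the online algorithm satisfies
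\begin{equation}\label{eq:main}
R(T)=O\Big(\sqrt{H\iota(T)T}+H\iota(T)^{2/3}T^{1/3}\Big)\qquad\forall T\ge1.
\end{equation}
On this event, for every $\epsilon\in(0,1)$ we have $R(T)/T\le\epsilon$ for all $T\ge T_\epsilon$, where
\[
T_\epsilon=O\Big(\big[d^3\log\tfrac{2dH}{\epsilon\delta}+\log n\big]\big[H/\epsilon^2+(H/\epsilon)^{3/2}\big]\Big).
\]
\end{thm}

\begin{IEEEproof}
Fix an epoch and write $\iota=\iota(N)$. Suppose \eqref{eq:eps} has a solution. Then $H\le N$ and $1/\epsilon\le N$, so $N$ samples suffice for Theorem \ref{thm:learn} when $K$ is large. The model is $\F_N$-measurable. Apply Theorem \ref{thm:control} conditionally on $\F_N$, with failure probability $\delta/(4N)$. Every initial segment of the epoch then has regret
\[
O(\epsilon N+H\iota/\epsilon)=O(\epsilon N),
\]
where the equality uses \eqref{eq:eps}. Since $\epsilon/2$ violates \eqref{eq:eps}, we have $\epsilon=O(\sqrt{H\iota/N}+H(\iota/N)^{2/3})$.

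If \eqref{eq:eps} has no solution, then $N=O(H^{3/2}\iota)$, and the regret of the epoch is at most $2N=O(H\iota^{2/3}N^{1/3})$.

The failure probabilities sum to at most $\sum_N\delta/(2N)=\delta$. Summing the epoch bounds over $N\le T$ proves \eqref{eq:main}. Solving \eqref{eq:main} for $T$, and using $d^3\log\log(3n)=O(d^3\log(2d)+\log n)$, gives $T_\epsilon$.
\end{IEEEproof}

Taking $\delta=1/T$ gives a bound on $\E R(T)$. For fixed $k$ and $T\ge H^3\iota(T)$, it has order $\sqrt{HT\log(nT)}$. Theorem \ref{thm:converse}(a) matches this up to the replacement of $\log(nT)$ by $\log n$.

\section{Conclusion}

In an opportunistic Markov decision system, the time needed for the actual sample path to become nearly optimal and nearly feasible is governed by the bias span and the number of constraints. The number of basic states enters only through its logarithm, and the side information space does not enter at all. For a fixed number of constraints and small $\epsilon$, the dependence on $n$, $H$ and $\epsilon$ is optimal up to a logarithm. It remains open to find the exact exponent of $k$, to remove the term $(H/\epsilon)^{3/2}$, and to adapt to an unknown $H$.

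\section*{Appendix A -- Proof of Theorem \ref{thm:learn}}
\setcounter{subsection}{0}

Let $\mathcal G$ consist of the points of $\Theta$ whose coordinates are multiples of $1/\lceil4d/\epsilon\rceil$. Then $|\mathcal G|\le(6d/\epsilon)^d$, and every point of $\Theta$ is within $\epsilon/4$ of $\mathcal G$ in $\norm\cdot_1$. The same samples are used for all grid points. Let $\nu\ge1$ be a parameter chosen at the end.

Until the last subsection, fix $\theta\in\mathcal G$ and drop it from the notation. Expectations are over a fresh copy of $W$, with the state $i$ and all vectors held fixed. For $\sigma\in\{-1,+1\}$, call $V$ a \emph{$(\sigma,r)$-certificate} if
\[
\spn(V)\le3H\qquad\mbox{and}\qquad\sigma(\bar b_V(i)-\rho)\le r\quad\forall i.
\]
Since $|b_0|\le1$, the zero vector is a $(-1,2)$-certificate. The goal is a $(+1,\epsilon)$-certificate.

\subsection{A comparison function}

The next lemma bends $h$ slightly so that its residual gains a term that pays for sampling variance. It is used only in the analysis.

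\begin{lem}\label{lem:compare}
For $m\in\{0,1\}$, let $U^m$ be a $(-1,r_m)$-certificate, let $y_m=b_{U^m}-b_h$, and let $\alpha_m\in[0,1/24]$. For each sign $\sigma$, there are a vector $g$ with $\spn(g)\le2H$ and a function $Z(i,w)$ such that
\[
\sigma(b_g-b_h)\le-Z,\qquad|Z|\le5\sum_m\alpha_m|y_m|,\qquad\E Z\ge\sum_m\alpha_m\Big(\frac{\E y_m^2}{4H}-4r_m\Big).
\]
\end{lem}

\begin{IEEEproof}
Fix $(i,w)$. For an action $a$ and a vector $V$, put $D_aV=p_i(w,a)^\top V-V_i$ and
\[
A(a)=\theta^\top c_i(w,a)+D_ah-b_h\ge0.
\]
Consider one certificate and omit its index. Add a constant to $U-h$ to get a vector $x$ with entries in $[4H,8H]$. Define $q_j=x_j^2/(4H)$, so $\spn(q)\le12H$. Define $\varphi(u)=(2x_iu+u^2)/(4H)$. On $[-4H,4H]$ this function is nondecreasing and $6$-Lipschitz, and $|\varphi(u)|\le5|u|$.

Both $y$ and $D_ax$ lie in $[-4H,4H]$. Since $\theta^\top c_i(w,a)+D_aU\ge b_U$, we have $D_ax\ge y-A(a)$. Jensen's inequality now gives
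\begin{equation}\label{eq:q}
D_aq\ge\varphi(D_ax)\ge\varphi(y)-6A(a).
\end{equation}
Also, $\E y\ge-r$ implies $\E\varphi(y)\ge\E y^2/(4H)-4r$.

Restore the indices and put $Z=\sum_m\alpha_m\varphi_m(y_m)$ and $g=h-\sigma\sum_m\alpha_mq^m$. The bounds on $\spn(g)$, $|Z|$ and $\E Z$ follow. Finally,
\[
b_g-b_h=\min_a\Big\{A(a)-\sigma\sum_m\alpha_mD_aq^m\Big\}.
\]
If $\sigma=+1$, choose an action with $A(a)=0$ and use \eqref{eq:q} to bound this above by $-Z$. If $\sigma=-1$, use \eqref{eq:q} and $6\sum_m\alpha_m\le1$ to bound it below by $Z$.
\end{IEEEproof}

\subsection{A concentration inequality}

Let $\xi_1,\ldots,\xi_M$ be i.i.d.\ copies of $\xi$, and let $\beta>0$ satisfy $|\beta\xi|\le1/2$. Each of the following two inequalities holds with probability at least $1-e^{-\nu}$:
\begin{equation}\label{eq:conc}
\E\xi-\frac\nu{\beta M}\le\frac1M\sum_{j=1}^M(\xi_j+\beta\xi_j^2)\le\E\xi+4\beta\E\xi^2+\frac\nu{\beta M}.
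\end{equation}
Indeed, for $|u|\le1/2$ we have $e^{-u-u^2}\le1-u$ and $e^{u+u^2}\le1+u+4u^2$. Apply these with $u=\beta\xi_j$, multiply the expectations, and use the Markov inequality.

\subsection{Estimating the dual function}

Put $\eta=\epsilon/64$, $\alpha=\eta/8$ and $\beta=\alpha/(200H)$. Reserve $\lceil\nu/(\beta\eta)\rceil$ samples. For any $\theta\ge0$, let $(\hat{\mathcal T}_\theta V)_i$ be $V_i$ plus the average of $b^\theta_V(i,\cdot)$ over these samples. With $J_0=\lceil2H/\eta\rceil$, define
\[
\hat\rho(\theta)=(\hat{\mathcal T}_\theta^{J_0}0)_1/J_0.
\]
By induction on the number of iterations, $\hat\rho$ is concave, positively homogeneous, and $1$-Lipschitz for $\norm\cdot_1$.

\begin{lem}\label{lem:gain}
For the fixed grid point, $|\hat\rho-\rho|\le\epsilon/16$ with probability at least $1-2ne^{-\nu}$.
\end{lem}

\begin{IEEEproof}
Fix $\sigma$. Apply Lemma \ref{lem:compare} with $U^0=U^1=0$, $r_0=r_1=2$, $\alpha_0=\alpha$ and $\alpha_1=0$. Put $\xi=\sigma b_h-Z$. Then $\sigma b_g\le\xi$ and
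\[
\E\xi\le\sigma\rho+\eta-\alpha\E y_0^2/(4H).
\]
Since $b_h=b_0-y_0$, we have $|\xi|\le1+2|y_0|\le1+2H$, and so $\xi^2\le2+8y_0^2$. By the upper inequality in \eqref{eq:conc}, the sample average of $\xi$ is at most
\[
\E\xi+8\beta+32\beta\E y_0^2+\eta\le\sigma\rho+3\eta.
\]
If this holds for all $i$, then $\sigma(\hat{\mathcal T}g-g-\rho\mathbf 1)\le3\eta\mathbf 1$. The map $\hat{\mathcal T}$ is monotone and commutes with adding constants. Iterating gives
\[
\sigma(J_0\hat\rho-J_0\rho)\le3\eta J_0+\spn(g)\le4\eta J_0.
\]
Take a union bound over the states and the two signs.
\end{IEEEproof}

\subsection{Refining a certificate}

The following procedure takes a sign $\sigma$, an accuracy $r\in[\epsilon,1]$, and a vector $U$ with $\spn(U)\le3H$. Its parameters are
\begin{gather*}
\kappa=r/16,\qquad\alpha_0=\kappa/8,\qquad\alpha_1=1/128,\qquad J=\lfloor2H/\kappa\rfloor+1,\qquad\ell=\lceil\sqrt{H/\kappa}\,\rceil,\\
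\beta_m=\frac{\alpha_m}{200H}\quad\mbox{and}\quad M_m=\Big\lceil\frac\nu{\beta_m\kappa}\Big\rceil\quad\mbox{for }m\in\{0,1\},\qquad M_2=\lceil2\ell\nu\rceil.
\end{gather*}
Every average below uses a fresh batch of samples, shared by all states $i$.

Let $F^*_i$ be the average of $\sigma b_U+\beta_0b_U^2$ over $M_0$ samples. Set $V^0=0$. For $t=0,\ldots,J-1$, write $Y_t=\sigma(b_{V^t}-b_U)$ and do the following:
\begin{itemize}
\item If $\ell$ divides $t$, let $F^t_i$ be $F^*_i$ plus the average of $Y_t+\beta_1Y_t^2$ over $M_1$ samples.
\item Otherwise, let $F^t_i$ be $F^{t-1}_i$ plus the average of $Y_t-Y_{t-1}$ over $M_2$ samples.
\item If $F^t_i\le\sigma\hat\rho+9\kappa$, set $V^{t+1}_i=V^t_i-\sigma\kappa$ and say that $i$ \emph{moves}. Otherwise set $V^{t+1}_i=V^t_i$.
\end{itemize}
The output is $V^J$. Always $\spn(V^t)\le J\kappa\le3H$. The number of samples is at most
\begin{equation}\label{eq:count}
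M_0+\lceil J/\ell\rceil M_1+JM_2=O\big(\nu[H/r^2+(H/r)^{3/2}]\big).
\end{equation}

\begin{lem}\label{lem:refine}
Suppose $U$ is a $(-1,2r)$-certificate and $|\hat\rho-\rho|\le\kappa$. Then $V^J$ is a $(\sigma,r)$-certificate with probability at least $1-6nJe^{-\nu}$.
\end{lem}

\begin{IEEEproof}
\emph{Step 1: Estimation error.} Let $s\le t$ be the latest multiple of $\ell$. By \eqref{eq:mono}, $|b_U|\le1+3H$, $|Y_t|\le6H$ and $|Y_t-Y_{t-1}|\le\kappa$. Each $V^t$ is determined before the batch used at step $t$ is drawn. Thus \eqref{eq:conc} applies to the batches of sizes $M_0$ and $M_1$.

The accumulated error from steps $s+1,\ldots,t$ is a martingale with at most $\ell M_2$ increments, each confined to an interval of length $2\kappa/M_2$. By the Azuma--Hoeffding inequality, its magnitude exceeds $\kappa$ with probability at most $2e^{-M_2/(2\ell)}\le2e^{-\nu}$. So, with the stated probability, for all $i$ and $t$,
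\begin{equation}\label{eq:F}
\sigma\bar b_{V^t}(i)-3\kappa\le F^t_i\le\sigma\bar b_{V^t}(i)+4\beta_0\E b_U^2+4\beta_1\E Y_s^2+3\kappa.
\end{equation}
Assume this from now on. We have $Y_s^2\le2Y_t^2+2\ell^2\kappa^2$ and $8\beta_1\ell^2\kappa^2\le\kappa$. Hence, with $\psi(u)=u+8\beta_1u^2$,
\begin{equation}\label{eq:F2}
F^t_i\le\sigma\bar b_U(i)+4\beta_0\E b_U^2+\E\psi(Y_t)+4\kappa.
\end{equation}
The function $\psi$ is increasing on $[-6H,\infty)$.

\emph{Step 2: Every state moves.} Apply Lemma \ref{lem:compare} with $U^0=0$, $r_0=2$, $U^1=U$, $r_1=2r$, and the weights $\alpha_0,\alpha_1$ above. Put
\[
\Xi=\sum_m\alpha_m\E y_m^2/(4H),
\]
so that $\E Z\ge\Xi-2\kappa$. Define $e_t=\max_j\sigma(V^t_j-g_j)$. We claim that any state $i$ with $\sigma(V^t_i-g_i)\ge e_t-\kappa$ moves at step $t$.

For such a state, \eqref{eq:mono} gives $\sigma(b_{V^t}-b_g)\le\kappa$ for every $w$. Therefore
\[
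Y_t\le\overline Y:=\kappa-Z-\sigma y_1,\qquad\sigma\bar b_U(i)+\E\overline Y\le\sigma\rho+3\kappa-\Xi.
\]
The bound on $|Z|$ and the identity $b_U=b_0-y_0+y_1$ give
\[
\overline Y^2\le3\kappa^2+\alpha_0y_0^2+4y_1^2,\qquad b_U^2\le3(1+y_0^2+y_1^2).
\]
Since $\alpha_0\le\alpha_1$, it follows that
\begin{align*}
4\beta_0\E b_U^2+8\beta_1\E\overline Y^2&\le12\beta_0+24\beta_1\kappa^2+(12\beta_0+8\beta_1\alpha_0)\E y_0^2+(12\beta_0+32\beta_1)\E y_1^2\\
&\le\kappa+\Xi.
\end{align*}
Substitute these bounds and $\psi(Y_t)\le\psi(\overline Y)$ into \eqref{eq:F2}. The result is $F^t_i\le\sigma\rho+8\kappa\le\sigma\hat\rho+9\kappa$, proving the claim.

The claim implies $e_{t+1}\le e_t-\kappa$. If some state $i$ never moved, then $-\sigma g_i\le e_J\le\max_j(-\sigma g_j)-J\kappa$. This contradicts $\spn(g)\le2H<J\kappa$.

\emph{Step 3: The final vector.} Fix $i$, and let $t$ be the last step at which it moves. By \eqref{eq:F},
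\[
\sigma\bar b_{V^t}(i)\le\sigma\hat\rho+12\kappa\le\sigma\rho+13\kappa.
\]
We have $\sigma(V^J_i-V^t_i)=-\kappa$, while $\sigma(V^J_j-V^t_j)\le0$ for all $j$. So \eqref{eq:mono} gives $\sigma(\bar b_{V^J}(i)-\rho)\le14\kappa\le r$.
\end{IEEEproof}

\subsection{Completing the proof}

Start from $U=0$. Run the procedure with $\sigma=-1$ and $r=1,1/2,\ldots,2\epsilon$, passing each output to the next call. Then run it once with $\sigma=+1$ and $r=\epsilon$. By Lemmas \ref{lem:gain} and \ref{lem:refine}, the final output is a $(+1,\epsilon)$-certificate except with probability $O(nHe^{-\nu}/\epsilon)$.

A choice $\nu=O(d\log(d/\epsilon)+\log(nH/\delta))$ makes all these events hold for all grid points with probability at least $1-\delta$. The sample counts \eqref{eq:count} form a geometric sum, and estimating $\hat\rho$ uses $O(\nu H/\epsilon^2)$ more samples. This is the stated total.

Both $\hat\rho$ and $\rho$ are $1$-Lipschitz, so they differ by at most $\epsilon/16+\epsilon/2$ on $\Theta$. This proves (M1). For (M2), scale $\lambda$ to lie in $\Theta$, round it to $\theta\in\mathcal G$, and use the max-weight policy $(\theta,V)$, where $V$ is the final certificate for $\theta$. By Lemma \ref{lem:basic}, the expected frame average of $\lambda^\top C(t)$ is at most
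\[
\rho(\theta)+\epsilon+3H/L+\epsilon/4\le\rho(\lambda)+5\epsilon.
\]

\section*{Appendix B -- Proof of Theorem \ref{thm:converse}}
\setcounter{subsection}{0}

\subsection{Dependence on the number of states}

Put $m=n-2$ and $\Delta=\sqrt{H\log(m)/(8T)}\le1$. There are waiting states $1,\ldots,m$ with cost $0$, and two states $\oplus,\ominus$ with costs $+1,-1$. The system starts in a waiting state. The vector $W$ has independent entries in $\{-1,0,1\}$, each nonzero with probability $1/H$.

An action names a waiting state. From waiting state $i$, the system goes to $\oplus$ if $W_i=1$, to $\ominus$ if $W_i=-1$, and to the named state otherwise. From $\oplus$ or $\ominus$, it goes to the named state with probability $1/H$ and otherwise stays.

Under the law $P_0$, all entries of $W$ are symmetric. The law $P_j$, for $j\in\{1,\ldots,m\}$, differs only in that $W_j=\mp1$ with probability $(1\pm\Delta)/(2H)$. Under $P_j$, always naming $j$ has average cost $-\Delta/2$, so $c_0^*\le-\Delta/2$. Assumption \ref{as:span} holds with span $2H$: take $\rho=-\Delta/2$ and
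\[
h_j=0,\qquad h_i=\Delta\mbox{ for other waiting states},\qquad h_\oplus=H+H\Delta/2,\qquad h_\ominus=-H+H\Delta/2.
\]

Let $Z_j$ be the fraction of the first $T$ slots spent in state $j$. Define $\phi$ to be $H$ at $\oplus$, $-H$ at $\ominus$, and $0$ elsewhere. Under $P_j$ and any policy,
\[
\E_j[C_0(t)+\phi(S(t+1))-\phi(S(t))\mid\F_t]=-\Delta1_{\{S(t)=j\}}.
\]
Summing gives $\E_jR(T)\ge\Delta T(1/2-\E_jZ_j)-H$.

We finish with a form of Fano's inequality (compare \cite{fano}). The relative entropy of the first $T$ slots under $P_j$ with respect to $P_0$ is at most $T\Delta^2/H=(\log m)/8$. The variational formula for relative entropy and the bound $m^{Z_j}\le1+mZ_j$ give
\[
(\log m)\,\E_jZ_j\le(\log m)/8+\log(1+m\E_0Z_j).
\]
Average over $j$, using concavity and $\sum_jZ_j\le1$. Since $m\ge256$, some $j$ has $\E_jZ_j\le1/8+\log2/\log m\le1/4$. For this $j$,
\[
\E_jR(T)\ge\Delta T/4-H\ge\Delta T/8,
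\]
which proves part (a).

\subsection{Dependence on the number of constraints}

Put $\tau=H\sqrt m$ and $M=\lfloor T/\tau\rfloor\ge2^{14}m$. A working state consists of a site in $\{1,\ldots,m\}$ and a clock in $\{1,\ldots,\tau\}$. The system starts in a working state. By default the clock advances. After clock value $\tau$, a uniformly random site is drawn and the clock restarts.

From any working state, the controller may instead relocate to a working state of its choice. A relocation passes through $H$ auxiliary states, each with $C_0=1$ and all other costs zero. Working states have $C_0=0$. Their $k$ constraint costs are the entries, at the current site, of the $m-1$ nonconstant rows of a Sylvester--Hadamard matrix of order $m$ and of their negatives.

The default policy is feasible, so $c_0^*=0$. There are $m\tau(H+1)$ states and the diameter is at most $3H$. Lemma \ref{lem:when}(b) gives Assumption \ref{as:span} with constant $12H$.

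Fix a policy. Over the first $T$ slots, let $F$ count the relocations started, and let $N_i$ count the slots spent at site $i$. Realize the random draws as an i.i.d.\ sequence used in order. Let $Y_i$ count the occurrences of $i$ among its first $M$ terms.

Call a draw \emph{complete} if it is followed by a full stay of $\tau$ slots within the horizon. At most $F+1$ of the draws made are incomplete. At most $\tau(3F+2)$ slots lie outside the complete stays: each relocation accounts for itself and the two adjacent partial stays, and there are also the initial and final partial stays. So the number of complete draws lies between $M-3F-2$ and $M$. At most $F+1$ of them have index above $M$, and at most $4F+3$ indices up to $M$ are not complete draws. Hence
\[
\norm{N-\tau Y}_1\le8\tau(F+1).
\]

Let a tilde denote a vector minus the average of its entries. Centering at most doubles the norm $\norm\cdot_1$, so
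\[
\norm{\tilde N}_1\ge\tau\norm{\tilde Y}_1-16\tau(F+1).
\]
A binomial variable with parameters $M$ and $p\in[1/M,1-1/M]$ has mean absolute deviation at least $\sqrt{Mp(1-p)/2}$ \cite{berend}. Thus $\E\norm{\tilde Y}_1\ge\sqrt{mM}/2$. There are two cases.

If $\E(F+1)\ge\sqrt{mM}/64$, the relocation costs give $\E R(T)\ge H(\E F-1)\ge H\sqrt{mM}/128$.

Otherwise $\E\norm{\tilde N}_1\ge\tau\sqrt{mM}/4$. By orthogonality of the rows, the largest cumulative constraint cost is at least $\norm{\tilde N}\ge\norm{\tilde N}_1/\sqrt m$. Therefore $\E R(T)\ge\tau\sqrt M/4=H\sqrt{mM}/4$.

In both cases part (b) follows from $H\sqrt{mM}\ge m^{1/4}\sqrt{HT/2}$.

\end{document}
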